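\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\bF}{\mathbf F}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\f}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dt}{\mathrm{d}_t}
\newcommand{\dx}{\mathrm{d}_x}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\tr}{\,{}^t}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\ph}[1]{\varphi\langle #1\rangle}
\newcommand{\mi}[1]{|\widetilde{x}\langle #1\rangle|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
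\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\title[Gauss-Manin connection and intersection form]
{A short proof of the Goto-Matsumoto formula
for the Gauss-Manin connection of type $(k+1,k+n+2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goto and Matsumoto expressed the Gauss-Manin connection of the
hypergeometric function of type $(k+1,k+n+2)$ through the intersection form
of twisted cohomology groups. We prove their formula by choosing, for each
variable, a basis on which differentiation only exchanges one pole for
another. The Pfaffian equation and the contiguity relations follow from the
same exchange.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the hypergeometric function of type
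$(k+1,k+n+2)$,
\begin{align*}
F(\al;x)=\int_{\square}&\prod_{i=1}^k t_i^{\al_i}
\prod_{j=1}^n\Bigl(1+\sum_{i=1}^k x_{ij}t_i\Bigr)^{\al_{k+j}}\\
&\cdot\Bigl(1+\sum_{i=1}^k t_i\Bigr)^{\al_{k+n+1}}
\frac{\dd t_1\wedge\cdots\wedge\dd t_k}{t_1\cdots t_k},
\end{align*}
in which $\square$ is a twisted cycle. Its dependence on $x=(x_{ij})$ is
governed by the Gauss-Manin connection on a bundle of twisted cohomology
groups. The main theorem of Goto and Matsumoto \cite[Theorem 3.12]{GM}
describes this connection without a frame. It is a sum of logarithmic
differentials of minors, and the coefficient of each is an operator of rank
one given by the intersection form.

We give a short proof of this theorem, for all the parameters allowed in
\cite{GM} (Theorem \ref{th:main}). Write $L_i=t_i$, and let $L_{k+j}$ be the
linear form containing $x_{ij}$. On a form without a pole along $L_{k+j}=0$,
the covariant derivative in $x_{ij}$ is multiplication by
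$\al_{k+j}L_i/L_{k+j}$, provided that the form is one of the standard
logarithmic ones. If it also has a pole along $L_i=0$, this multiplication
exchanges one pole for another. The forms before and after the exchange make
up two bases with a diagonal intersection matrix. Moreover, the second basis
is indexed exactly by the minors that depend on $x_{ij}$. These remarks give
the formula term by term.

The only result quoted in the proof is Matsumoto's evaluation \cite{M} of
intersection numbers on a single fiber, which is also an input of \cite{GM}.
We then deduce the connection matrix and the Pfaffian equation
(Corollaries \ref{cor:matrix} and \ref{cor:pfaffian}), and we recover the
contiguity relations from the same two identities
(Proposition \ref{prop:contiguity}).

Let us compare this with earlier work. The proof in \cite{GM} determines each
residue of the connection from its eigenspaces. It uses a basis of twisted
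cycles, the behavior of a period matrix as a simplex shrinks, and the
compatibility of the connection with the intersection form. It also assumes
temporarily that certain sums of parameters are nonzero. We need none of
these. Connection matrices in a fixed basis are computed by Aomoto and Kita
\cite{AK} and by Kita and Matsumoto \cite{KM}; see also \cite{OT} and the
case-by-case formulas in \cite[\S 4]{CO}. To obtain the theorem from such
matrices, one must still compare them with the intersection numbers. For
parallel translations of hyperplanes, Varchenko \cite[\S 3]{V} describes the
connection as a sum over circuits, symmetric for the contravariant form.
Chen, Feng and Yang \cite{CFY} compute connection matrices of more general
integrals from intersection numbers of forms with a double pole.
Differentiation of a fixed basis produces forms with a double pole or with
$k+2$ poles, which have to be reduced. Neither kind occurs in our proof, and
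we use no partial fractions and no linear relation among the linear forms.

The ingredients are not new. Sasaki \cite{S} and Horikawa \cite{H} study the
first order differential operators that shift the exponents. The two dual
bases appear in \cite[Proposition 3.3]{GM}. The basis adapted to $x_{ij}$ is
used in \cite[\S 3]{GM} to find the poles of the connection and the kernels
of its residues. The exchange of poles is the method of \cite[\S 5]{GM} for
contiguity relations. Our contribution is the observation that this method
alone determines the whole connection.

\section{Preliminaries}
Fix $k,n\ge1$ and put $N=\{0,1,\dots,k+n+1\}$. For a $k\times n$ matrix
$x=(x_{ij})$, let
$$
\tx=\begin{pmatrix}
1&0&\cdots&0&1&\cdots&1&1\\
0&1&&0&x_{11}&\cdots&x_{1n}&1\\
\vdots&&\ddots&&\vdots&&\vdots&\vdots\\
0&0&&1&x_{k1}&\cdots&x_{kn}&1
\end{pmatrix},
$$
with rows numbered $0,\dots,k$ and columns numbered by $N$. Define
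$$(L_0,\dots,L_{k+n+1})=(1,t_1,\dots,t_k)\,\tx .$$
In particular, $L_0=1$ and $L_i=t_i$ for $1\le i\le k$.

For a tuple $J=(j_0,\dots,j_k)$ of distinct elements of $N$, let $\mi{J}$ be
the determinant of the columns $j_0,\dots,j_k$ of $\tx$ in this order, and let
$$
\ph{J}=\dt\log\frac{L_{j_1}}{L_{j_0}}\wedge\cdots\wedge
\dt\log\frac{L_{j_k}}{L_{j_0}}.
$$
The symbols $\dt$ and $\dx$ stand for exterior differentiation in $t$ and in
$x$. Let $\cJ$ be the set of increasing tuples $J$, and let
$\cJ^\circ\subset\cJ$ consist of those for which $\mi{J}$ is not constant.
We work over the set $X$ of all $x$ at which no $\mi{J}$ vanishes.

\begin{fact}\label{fact:form}
With $\dd t=\dd t_1\wedge\cdots\wedge\dd t_k$, we have
$$\ph{J}=\frac{\mi{J}\,\dd t}{L_{j_0}\cdots L_{j_k}}.$$
In particular, $\ph{J}$ is alternating in $j_0,\dots,j_k$.
\end{fact}
\begin{proof}
In the determinant $\mi{J}$, add $t_i$ times row $i$ to row $0$ for each
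$i\ge1$, and divide the column with index $a$ by $L_a$ for each $a\in J$.
That column becomes $\tr(1,\pa_{t_1}\log L_a,\dots,\pa_{t_k}\log L_a)$.
Subtracting the first column from the others leaves the Jacobian of the
functions $\log(L_{j_s}/L_{j_0})$, $1\le s\le k$.
\end{proof}

For distinct $p,q\in N$, let $\cA_{pq}$ be the set of increasing $k$-tuples
$A=(a_1,\dots,a_k)$ in $N-\{p,q\}$. We write $pA$ for $(p,a_1,\dots,a_k)$.
Fact \ref{fact:form} gives the exchange of poles
\begin{equation}\label{eq:exchange}
\frac{L_p}{L_q}\,\ph{pA}=\frac{\mi{pA}}{\mi{qA}}\,\ph{qA}
\qquad(A\in\cA_{pq}).
\end{equation}

\begin{lemma}\label{lem:minor}
Let $1\le i\le k$, $1\le j\le n$ and $m=k+j$. Then
$$\frac{\pa}{\pa x_{ij}}\mi{mA}=\mi{iA}\qquad(A\in\cA_{im}).$$
If $J$ is not a reordering of such an $mA$, then $\mi{J}$ does not depend on
$x_{ij}$.
\end{lemma}
\begin{proof}
The variable $x_{ij}$ occurs only in column $m$ of $\tx$, and the derivative
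of this column is column $i$. So the derivative of $\mi{J}$ is zero if
$m\notin J$. If $m\in J$, it is the determinant with column $m$ replaced by
column $i$, which is zero when $i\in J$.
\end{proof}

\section{Gauss-Manin connections}
Take $\al_a\in\C-\Z$ $(a\in N)$ with $\sum_{a\in N}\al_a=0$, and put
$$
u=\prod_{a\in N}L_a^{\al_a},\qquad
\w=\sum_{a\in N}\al_a\,\dt\log L_a,\qquad
\na^{\al}=\dt+\w\wedge .
$$
For $x\in X$, let $\Omega^l(T_x)$ be the space of regular algebraic $l$-forms
on $T_x=\{t\in\C^k\mid\prod_aL_a\ne0\}$. The twisted cohomology groups
$$\cH^\al_x=\Omega^k(T_x)/\na^\al\Omega^{k-1}(T_x)$$
are the fibers of a bundle $\cH^\al$ over $X$. We use the same symbol for a
form and for its class. The operators
$$
\na^\al_{ij}=u^{-1}\circ\frac{\pa}{\pa x_{ij}}\circ u
=\frac{\pa}{\pa x_{ij}}+\al_{k+j}\frac{L_i}{L_{k+j}}
$$
commute with $\na^\al=u^{-1}\circ\dt\circ u$, and hence act on classes. The
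Gauss-Manin connection is $\na^\al_x=\sum_{i,j}\dd x_{ij}\,\na^\al_{ij}$.

Let $\Gamma_0(\cH^\al)$ be the space of linear combinations of the sections
$\ph{J}$ with constant coefficients. Here a constant is a complex number or,
when the $\al_a$ are treated as indeterminates with sum zero, an element of
$\C(\al)$. The arguments are the same in both cases. For a tuple $S$ in $N$,
we abbreviate
$$
\al_S=\sum_{a\in S}\al_a,\qquad
\lam_S=\frac1{(\tpi)^k}\prod_{a\in S}\al_a .
$$
Let $\cI$ be the intersection form, a bilinear pairing of $\cH_x^\al$ with
$\cH_x^{-\al}$, normalized as in \cite{GM}.

\begin{fact}[\cite{M}]\label{fact:M}
Let $J=(j_0,\dots,j_k)$ and $J'=(j'_0,\dots,j'_k)$ belong to $\cJ$. Then
$$
\cI(\ph{J},\ph{J'})=
\begin{cases}
\al_J/\lam_J&\text{if }J=J',\\
(-1)^{s+s'}/\lam_{J\cap J'}
&\text{if }J\ne J',\ J-\{j_s\}=J'-\{j'_{s'}\},\\
0&\text{if }\#(J\cap J')<k.
\end{cases}
$$
\end{fact}

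For $A,B\in\cA_{pq}$, the tuples $pA$ and $qB$ have $k$ common elements only
when $A=B$. In that case, moving $p$ and $q$ to the front absorbs the sign
$(-1)^{s+s'}$. Therefore
\begin{equation}\label{eq:dual}
\cI(\ph{pA},\ph{qB})=\delta_{AB}/\lam_A\qquad(A,B\in\cA_{pq}).
\end{equation}

\begin{lemma}\label{lem:expansion}
Let $p,q\in N$ be distinct. Every $\f\in\Gamma_0(\cH^\al)$ satisfies
\begin{equation}\label{eq:expansion}
\f=\sum_{A\in\cA_{pq}}\lam_A\,\cI(\f,\ph{qA})\,\ph{pA},
\end{equation}
and the coefficients in this sum are constant.
\end{lemma}
\begin{proof}
Put $\theta_a=\dt\log(L_a/L_p)$, so that $\theta_p=0$. Each $\ph{J}$ is a
product of $k$ differences $\theta_a-\theta_b$. Since $\sum_a\al_a=0$, we have
$\w=\sum_a\al_a\theta_a$, that is,
$$\theta_q=\frac1{\al_q}\Bigl(\w-\sum_{a\ne p,q}\al_a\theta_a\Bigr).$$
Substitute this in $\ph{J}$ and expand. A term containing $\w$ has the form
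$\w\wedge\eta$ with $\dt\eta=0$, so it equals $\na^\al\eta$ and its class is
zero. The other terms are constant multiples of
$\theta_{a_1}\wedge\cdots\wedge\theta_{a_k}=\ph{pA}$ with $A\in\cA_{pq}$.
Hence $\f=\sum_Ac_A\ph{pA}$ with constants $c_A$, and \eqref{eq:dual} gives
$c_A=\lam_A\,\cI(\f,\ph{qA})$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.12]{GM}}]\label{th:main}
Every $\f\in\Gamma_0(\cH^\al)$ satisfies
\begin{align*}
\na^\al_x\f
&=\frac1{(\tpi)^k}\sum_{J\in\cJ^\circ}\Bigl(\prod_{a\in J}\al_a\Bigr)
\cI(\f,\ph{J})\,\ph{J}\,\dx\log\mi{J}\\
&=\sum_{J\in\cJ^\circ}\al_J\frac{\cI(\f,\ph{J})}{\cI(\ph{J},\ph{J})}\,
\ph{J}\,\dx\log\mi{J}.
\end{align*}
If $\al_J=0$, the second expression is read, as in \cite{GM}, after
cancelling $\al_J$ from the numerator and the denominator.
\end{theorem}
\begin{proof}
Fix $i,j$ and put $m=k+j$. Expand $\f$ by Lemma \ref{lem:expansion} with
$(p,q)=(i,m)$. The coefficients are constant, and the forms $\ph{iA}$ do not
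contain $x_{ij}$ because $m\notin iA$. So $\na^\al_{ij}$ multiplies each term
by $\al_mL_i/L_m$. Using first \eqref{eq:exchange} and then
Lemma \ref{lem:minor}, we get
\begin{align*}
\na^\al_{ij}\f
&=\sum_{A\in\cA_{im}}\al_m\lam_A\,\cI(\f,\ph{mA})\,\frac{L_i}{L_m}\,\ph{iA}\\
&=\sum_{A\in\cA_{im}}\lam_{mA}\,\cI(\f,\ph{mA})\,\ph{mA}\,
\frac{\mi{iA}}{\mi{mA}}\\
&=\sum_{J\in\cJ^\circ}\lam_J\,\cI(\f,\ph{J})\,\ph{J}\,
\frac{\pa}{\pa x_{ij}}\log\mi{J}.
\end{align*}
No sign arises from reordering $mA$ in the last step, since $\ph{J}$ occurs
twice in each summand. This is the coefficient of $\dd x_{ij}$ in the first
expression. The second expression follows from
$\cI(\ph{J},\ph{J})=\al_J/\lam_J$.
\end{proof}

\begin{exam}[$k=n=1$]
Here $(L_0,L_1,L_2,L_3)=(1,t,1+xt,1+t)$ and $(i,m)=(1,2)$. The exchange of
poles gives
$$
\na^\al_x\ph{10}=\al_2\,\ph{20}\frac{\dd x}{x},\qquad
\na^\al_x\ph{13}=\al_2\,\ph{23}\frac{\dd x}{x-1}.
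$$
The form $\ph{12}$ has a moving pole, but its class equals
$-(\al_0\ph{10}+\al_3\ph{13})/\al_2$. Hence
$$
\na^\al_x\ph{12}=-\al_0\,\ph{20}\frac{\dd x}{x}
-\al_3\,\ph{23}\frac{\dd x}{x-1}.
$$
This agrees with the theorem, since $\ph{12}$ has intersection number
$-\tpi/\al_2$ with both $\ph{20}$ and $\ph{23}$.
\end{exam}

\begin{remark}
The normal form of $\tx$ is not essential. Let all its entries $\tx_{sa}$
vary, keeping the maximal minors nonzero. The vector fields
$E_{pq}=\sum_{s=0}^k\tx_{sp}\,\pa/\pa\tx_{sq}$ $(p\ne q)$ span each tangent
space, because the columns other than $q$ span $\C^{k+1}$. The field $E_{pq}$
sends column $q$ to column $p$ and annihilates the other columns. This is all
that we used about $\pa/\pa x_{ij}$, with $(p,q)=(i,m)$. So the same proof
gives the formula on this larger space, with the sum taken over all of $\cJ$.
\end{remark}

\section{Pfaffian equations}
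We now translate Theorem \ref{th:main} into matrices. For this we use the
dimension of the fibers, which has played no role so far.

\begin{fact}[\cite{AK}]\label{fact:rank}
For $x\in X$, the spaces $\cH_x^{\pm\al}$ have dimension $\binom{k+n}{k}$.
\end{fact}

Let $\Phi_{pq}$ be the column vector with entries $\ph{pA}$ $(A\in\cA_{pq})$,
in the lexicographic order of $A$. Its $\binom{k+n}{k}$ entries are linearly
independent by \eqref{eq:dual}, so they form a frame of $\cH^{\pm\al}$. It
follows that $\cI$ is nondegenerate and that \eqref{eq:expansion} holds for
every element of a fiber.

Put $\Phi=\Phi_{0,k+n+1}$, and let $C(\al)$ be the intersection matrix of
$\Phi$ with itself. Define the row vector $v_J$ by $\ph{J}=v_J\Phi$. Its
entries are the rational functions of $\al$ given by \eqref{eq:expansion} and
Fact \ref{fact:M}. Let $v_J^\vee$ be the result of replacing $\al$ by $-\al$.

\begin{cor}[{\cite[Proposition 3.9, Theorem 3.11]{GM}}]\label{cor:matrix}
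We have $\na^\al_x\Phi=\Psi\Phi$, where
$$
\Psi=\sum_{J\in\cJ^\circ}M_J\,\dx\log\mi{J},\qquad
M_J=\lam_J\,C(\al)\tr v_J^\vee\,v_J .
$$
Each $M_J$ has rank one and satisfies $v_JM_J=\al_Jv_J$.
\end{cor}
\begin{proof}
In $\cH^{-\al}$ we have $\ph{J}=v_J^\vee\Phi$. So the intersection numbers of
the entries of $\Phi$ with $\ph{J}$ form the column $C(\al)\tr v_J^\vee$, and
Theorem \ref{th:main} gives $\Psi$. The vectors $v_J$ and $v_J^\vee$ are
nonzero, because $\pm\ph{J}$ is an entry of the frame $\Phi_{pq}$ when
$p\in J$ and $q\notin J$. As $C(\al)$ is invertible, $M_J$ has rank one.
Finally, $v_JC(\al)\tr v_J^\vee=\cI(\ph{J},\ph{J})=\al_J/\lam_J$.
\end{proof}

Thus the eigenvalues of the residues, which \cite{GM} obtains from periods in
order to prove the theorem, are here a consequence of it.

\begin{cor}[{\cite[Theorem 4.1]{GM}}]\label{cor:pfaffian}
The vector $\bF(\al;x)=\int_\square u\,\Phi$ satisfies $\dx\bF=\Psi\bF$. Its
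first entry is $F(\al;x)$. More generally, suppose that $A\in\cA_{0,k+n+1}$
arises from $\{1,\dots,k\}$ by deleting $i_1,\dots,i_l$ and adding
$k+j_1,\dots,k+j_l$. Then the entry with index $A$ is
$$
\frac{\mi{0A}}{\al_{k+j_1}\cdots\al_{k+j_l}}\cdot
\frac{\pa^lF(\al;x)}{\pa x_{i_1j_1}\cdots\pa x_{i_lj_l}} .
$$
\end{cor}
\begin{proof}
Differentiation under the integral sign and Corollary \ref{cor:matrix} give
the equation. Since $j_1,\dots,j_l$ are distinct, we have
$$
\frac{\pa^lu}{\pa x_{i_1j_1}\cdots\pa x_{i_lj_l}}
=u\prod_{s=1}^l\frac{\al_{k+j_s}t_{i_s}}{L_{k+j_s}} .
$$
Multiply by $\dd t/(t_1\cdots t_k)$, apply Fact \ref{fact:form}, and integrate.
\end{proof}

\section{Contiguity relations}
Theorem \ref{th:main} came from \eqref{eq:exchange} and \eqref{eq:expansion}
with $(p,q)=(i,k+j)$. The choice $(p,q)=(i,0)$ gives the contiguity relations.
The argument in this section is that of \cite[\S 5]{GM}, and we include it to
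show that the two results are instances of one computation.

Let $1\le i\le k+n+1$. Let $\al^{(i)}$ arise from $\al$ by adding $1$ to
$\al_i$ and subtracting $1$ from $\al_0$, and let $\cI^{(i)}$ be the
intersection form for $\al^{(i)}$. This shift replaces $u$ by $L_iu$. Hence
$L_i\circ\na^{\al^{(i)}}=\na^\al\circ L_i$, and multiplication by $L_i$
induces a linear map $\cU_i:\cH_x^{\al^{(i)}}\to\cH_x^\al$. Let $P_i(\al)$ and
$Q_i(\al)$ be the intersection matrices of $\Phi_{i0}$ with $\Phi$ and of
$\Phi_{0i}$ with $\Phi$, respectively. Let $D_i(x)$ be the diagonal matrix
with entries $\mi{iA}/\mi{0A}$ $(A\in\cA_{i0})$.

\begin{proposition}[{\cite[Theorems 5.3, 5.5]{GM}}]\label{prop:contiguity}
For $\f\in\cH_x^{\al^{(i)}}$, we have
$$
\cU_i(\f)=\sum_{A\in\cA_{i0}}\lam_A\,\cI^{(i)}(\f,\ph{0A})\,
\frac{\mi{iA}}{\mi{0A}}\,\ph{0A}.
$$
Moreover,
$$
\bF(\al^{(i)};x)
=C(\al^{(i)})P_i(\al^{(i)})^{-1}D_i(x)Q_i(\al)C(\al)^{-1}\,\bF(\al;x).
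$$
\end{proposition}
\begin{proof}
Expand $\f$ by \eqref{eq:expansion} for $\al^{(i)}$ and $(p,q)=(i,0)$. The
shift does not change $\lam_A$ for $A\in\cA_{i0}$. Since $L_0=1$, the first
formula follows from \eqref{eq:exchange}. Next, pairing with $\Phi$ shows that
$\Phi_{i0}=P_i(\al^{(i)})C(\al^{(i)})^{-1}\Phi$ in $\cH_x^{\al^{(i)}}$ and
that $\Phi_{0i}=Q_i(\al)C(\al)^{-1}\Phi$ in $\cH_x^\al$. By
\eqref{eq:exchange} we also have $\cU_i\Phi_{i0}=D_i(x)\Phi_{0i}$. Inserting
these three relations in $\bF(\al^{(i)};x)=\int_\square u\,\cU_i\Phi$ gives
the second formula.
\end{proof}

\end{document}
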